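\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\ve{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}

\begin{document}

\title{Sums of a Prime and a Generic Piatetski-Shapiro Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every $c\in(1,2)$, every sufficiently large integer is the sum of a prime and a number $\lfloor n^c\rfloor$, with the expected number of representations. For almost every $\alpha>0$, only $O(X^\ve)$ integers up to $X$ are not of the form $p+\lfloor\alpha n^2\rfloor$. The primes may be replaced by any set with counting function $X^{1-o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

Conjecture H of Hardy and Littlewood \cite{HL} predicts that every large integer is a square or the sum of a prime and a square. It belongs to the family of binary equations
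\begin{equation}\label{eq}
N=p+\lfloor\alpha n^c\rfloor\qquad(\alpha>0,\ 1<c\le2).
\end{equation}
For $\alpha=1$ and $1<c<2$ there is no congruence obstruction, and one expects \eqref{eq} to be solvable for all large $N$. We prove this for almost every $c$ in the whole interval.

The argument applies to an arbitrary set $\A$ of positive integers in place of the primes. Put
$$
r(N)=\#\{n\ge1:\ N-\lfloor\alpha n^c\rfloor\in\A\}.
$$
The expected value of $r(N)$ is
\begin{equation}\label{main}
\begin{aligned}
I(N)&=\int_0^\infty 1_{\A}(N-\lfloor\alpha t^c\rfloor)\,dt\\
&=\alpha^{-1/c}\sum_{m\in\A,\ m\le N}\big((N-m+1)^{1/c}-(N-m)^{1/c}\big).
\end{aligned}
\end{equation}

\begin{theorem}
Let $\A$ be any set of positive integers.
\begin{itemize}
\item[(i)] Let $\alpha=1$. For almost every $c\in(1,2)$ there is $\eta>0$ such that
\begin{equation}\label{asym}
r(N)=I(N)+O(N^{1/c-\eta})
\end{equation}
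for all $N$. More precisely, if $1<\gamma<2$, the exponents $c\in(1,\gamma]$ admitting no such $\eta$ form a set of Hausdorff dimension at most $2-2/\gamma$.
\item[(ii)] Fix $c\in(1,2)$. For all $\alpha>0$ outside a set of Hausdorff dimension at most $2-2/c$, there is $\eta>0$ such that \eqref{asym} holds for all $N$.
\item[(iii)] Let $c=2$. For almost every $\alpha>0$ and every $\sigma>0$, there is $\eta>0$ such that \eqref{asym} holds for all but $O(X^\sigma)$ integers $N\le X$.
\end{itemize}
\end{theorem}

The exceptional sets depend on $\A$, and the implied constants on $\A$, $\alpha$, $c$ and $\sigma$.

By \eqref{main}, $I(N)\gg|\A\cap[1,N]|\,N^{1/c-1}$. So \eqref{asym} is an asymptotic formula as soon as $|\A\cap[1,X]|=X^{1-o(1)}$. When $\A$ is the set of primes, the terms of \eqref{main} with $N-m\le N(\log N)^{-4}$ contribute $O(N^{1/c}(\log N)^{-2})$. The others are evaluated by the prime number theorem with its classical error term, and $I(N)\sim(N/\alpha)^{1/c}/\log N$.

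\begin{corollary}
For almost every $c\in(1,2)$, the number of solutions of $N=p+\lfloor n^c\rfloor$ is asymptotic to $N^{1/c}/\log N$ as $N\to\infty$ through all integers. For almost every $\alpha>0$, the number of $N\le X$ not of the form $p+\lfloor\alpha n^2\rfloor$ is $O(X^\sigma)$ for every $\sigma>0$.
\end{corollary}

We obtain nothing for a prescribed exponent, and at $c=2$ we fall short of removing all exceptions. See \S5 for both points.

For individual exponents, results on problems of this kind are confined to $c$ near $1$. The primes of the form $\lfloor n^c\rfloor$ were counted asymptotically for $c<2817/2426$ by Rivat and Sargos \cite{RS}, and shown to be infinite in number for $c<243/205$ by Rivat and Wu \cite{RW}. The related equation $N=\lfloor p^c\rfloor+\lfloor n^c\rfloor$ was solved for all large $N$ by Kumchev \cite{K} when $c<16/15$ and by Yu \cite{Y} when $c<11/10$. In Conjecture H, Zhao \cite{Z} bounds the number of exceptions up to $X$ by $O(X^{4/5})$, and the generalized Riemann hypothesis gives $O(X^{1/2+\ve})$, see \cite{M}.

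The closest metric result we know is that of Leitmann and Wolke \cite{LW}, who counted the primes $\lfloor n^c\rfloor$ for almost every $c\in(1,2)$. The new difficulty in \eqref{eq} is that one exponent must serve for all $N$. When $n$ has size $M$, even a variance bound of square root strength only shows that a given $N$ fails on a set of parameters of measure about $M^{-1}$. There are $M^c$ values of $N$, so this is insufficient for every $c>1$.

We replace $n$ by $n+Mu$, with an auxiliary real parameter $u$. The sixth moment over the enlarged family can be estimated by the decoupling theorem of Bourgain and Demeter \cite{BD}. A large value at $u=0$ is repeated at many points $u\in M^{-1}\Z$, which repays most of the cost of the extra parameter. The second step is the device by which Vinogradov \cite{V} passed from mean values to individual Weyl sums. The outer scheme, in which low frequencies give the main term and the rest is bounded in mean over a coefficient, is the usual one in metric problems; see for instance \cite{B}.

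To state the main estimate, fix a smooth $w\ge0$ supported in $(1,2)$ with
\begin{equation}\label{partition}
\sum_{k\in\Z}w(2^{-k/2}t)=1\qquad(t>0).
\end{equation}
Fix $c_0\in(1,2]$. For $c_0\le c\le2$ and $0\le\kappa\le\kappa_0$, where $\kappa_0=\kappa_0(c_0)>0$ is sufficiently small, set
$$
\phi(a,x)=e^ax^{c+\kappa a}.
$$
The choice $\kappa=0$ will correspond to a varying coefficient and $\kappa=1/\log M$ to a varying exponent. For a function $g$ on $\R$, define
$$
\Delta_g(a,b)=\sum_{n}w\Big(\frac nM\Big)g\Big(b-\phi\Big(a,\frac nM\Big)\Big)-M\int w(x)\,g(b-\phi(a,x))\,dx.
$$
Throughout, $C$ denotes an absolute constant which may change from line to line, and $e(t)=e^{2\pi it}$.

\begin{proposition}
Let $0<\ve<\frac1{10}$, let $M$ be large in terms of $\ve$ and $c_0$, and let $M\le L\le M^{2+3\ve}$. Suppose that $|g|\le1$ and that $g$ is $L$-Lipschitz. Then, for any interval $J$ of length $1$, the set
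$$
\{(a,b)\in[-1,1]\times J:\ |\Delta_g(a,b)|>M^{1-\ve}\}
$$
is contained in $\bigcup_\lambda E_\lambda$. Here $\lambda$ runs over the powers of $2$ in $[M^{1-\ve},LM^{2\ve}]$, and $E_\lambda$ is a union of
\begin{equation}\label{count}
O_{\ve,c_0}(\lambda^2M^{-2+C\ve})
\end{equation}
squares of side $1/\lambda$ with sides parallel to the axes.
\end{proposition}

The Theorem is deduced from this in \S2, and the Proposition is proved in \S\S3--4.

\section{Proof of the theorem}

Let $M$ run over the numbers $2^{k/2}$, $k\in\Z$, and write
$$
D_M(N)=\sum_nw\Big(\frac nM\Big)1_\A(N-\lfloor\alpha n^c\rfloor)-\int w\Big(\frac tM\Big)1_\A(N-\lfloor\alpha t^c\rfloor)\,dt.
$$
Fix $0<\ve<\frac1{10}$. Given $\alpha$ and $c$, call $N$ \emph{bad for $M$} if
$$
1\le N\le M^{c+\ve}\qquad\text{and}\qquad|D_M(N)|>2M^{1-\ve}.
$$
By \eqref{partition}, $r(N)-I(N)=\sum_MD_M(N)$. The terms with $M>(N/\alpha)^{1/c}$ vanish, and those with $M<N^{1/(c+\ve)}$ contribute $O(N^{1/(c+\ve)})$. Therefore
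\begin{equation}\label{good}
r(N)=I(N)+O(N^{1/c-\ve/5})
\end{equation}
unless $N$ is bad for some $M$ with $N^{1/(c+\ve)}\le M\le(N/\alpha)^{1/c}$.

Let $M$ be large. We parametrize the coefficient or the exponent by $a\in[-1,1]$, in such a way that
$$
\alpha t^c=T\phi(a,t/M).
$$
In (ii) and (iii), fix $\alpha_0>0$ and take $\alpha=\alpha_0e^a$, $\kappa=0$, $T=\alpha_0M^c$. In (i), restrict $c$ to $[c_0,\gamma]$ and write $c=c'+a/\log M$, where $c'$ takes $O(\log M)$ values in $[c_0,\gamma]$. Then $T=M^{c'}$, and $\phi$ is formed with the exponent $c'$ and $\kappa=1/\log M$. Countably many choices of $\alpha_0$ or $c_0$ cover all cases.

Put $f(y)=1_\A(\lceil Ty\rceil)$ and $b=N/T$. Then
$$
1_\A(N-\lfloor\alpha t^c\rfloor)=f(b-\phi(a,t/M)).
$$
With $L=TM^{2\ve}$, define
$$
g^+(y)=\sup_{y'}\big(f(y')-L|y-y'|\big),\qquad g^-(y)=\inf_{y'}\big(f(y')+L|y-y'|\big).
$$
These functions are $L$-Lipschitz, satisfy $0\le g^-\le f\le g^+\le1$, and agree outside the $1/L$-neighbourhood of $T^{-1}\Z$. Since $\partial_x\phi\asymp1$,
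$$
\int w(x)\,(g^+-g^-)(b-\phi(a,x))\,dx\ll M^{-2\ve},
$$
and hence
$$
|D_M(N)|\le\max_\pm|\Delta_{g^\pm}(a,b)|+O(M^{1-2\ve}).
$$
If $N$ is bad for $M$, then $0\le b\ll M^\ve$. Apply the Proposition to $g^\pm$ and to $O(M^\ve)$ intervals $J$. We conclude that the points $(a,N/T)$ with $N$ bad for $M$ are covered by
\begin{equation}\label{cover}
O(\lambda^2M^{-2+C\ve})\ \text{ squares of side }1/\lambda,
\end{equation}
for each power of two $\lambda\in[M^{1-\ve},TM^{4\ve}]$.

To prove (i), let $2-2/\gamma<s<1$, and project the squares onto the $a$-axis. The exponents $c\in[c_0,\gamma]$ for which some $N$ is bad for $M$ are then covered by intervals $U$ with
$$
\sum_U|U|^s\ll\sum_{\lambda\le M^{\gamma+4\ve}}\lambda^{2-s}M^{-2+C\ve}\ll M^{\gamma(2-s)-2+C\ve}.
$$
For small $\ve$ the last exponent is negative, so these bounds have a convergent sum over large $M=2^{k/2}$. Outside a set of $s$-dimensional Hausdorff measure zero, each $c$ therefore has bad $N$ for only finitely many $M$. For such $c$, \eqref{good} holds for all large $N$. This proves (i). The same computation with $\gamma=c$ proves (ii).

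In (iii) we have $T\asymp M^2$. A square of side $1/\lambda$ meets at most $1+T/\lambda$ of the lines $b=N/T$, so \eqref{cover} gives
$$
\int_{-1}^1\#\{N\text{ bad for }M\}\,da\ll\sum_{\lambda\le TM^{4\ve}}\lambda^2M^{-2+C\ve}\,\frac1\lambda\Big(1+\frac T\lambda\Big)\ll M^{C\ve}.
$$
By Markov's inequality and the Borel--Cantelli lemma, for almost every $a$ the number of $N$ bad for $M$ is $O(M^{C\ve})$ for all $M\ge1$, with a larger $C$. Summing over $M\le(X/\alpha)^{1/2}$, we see that \eqref{good} holds for all but $O(X^{C\ve})$ integers $N\le X$. Letting $\ve$ tend to $0$ along a sequence proves (iii).

\section{A sixth moment estimate}

We use decoupling in the following form. It is the case $n=3$, $p=6$ of \cite[Theorem 1.2]{BD}, the cone $\xi_0\xi_2=\xi_1^2$ being a linear image of the light cone.

\begin{lemma}[Bourgain--Demeter]\label{dec}
Let $K\ge1$ be an integer. For $0\le j<K$, let $G_j\in L^6(\R^3)$ have Fourier transform supported in the $O(K^{-2})$-neighbourhood of
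$$
\{t(1,s,s^2):\ 1\le|t|\le4,\ j/K\le s\le(j+1)/K\}.
$$
Then $\|\sum_jG_j\|_6\ll_\delta K^\delta\big(\sum_j\|G_j\|_6^2\big)^{1/2}$ for every $\delta>0$.
\end{lemma}

Let $M\ge2$ and $\lambda\ge M^{1/2}$. Let $h$ be a function on $\R$ with
\begin{equation}\label{h}
\operatorname{supp}\widehat h\subset\{\lambda\le|\theta|\le4\lambda\},\qquad\|h\|_\infty+\|\widehat h\|_\infty\ll1.
\end{equation}
For $z=(a,b,u)$, put
\begin{equation}\label{F}
\Phi(z,x)=b-\phi(a,x+u),\qquad F(z)=\sum_nw\Big(\frac nM\Big)h\Big(\Phi\Big(z,\frac nM\Big)\Big).
\end{equation}
For an interval $U\subset[1,2)$, let $F_U$ be the part of this sum with $n/M\in U$. We shall estimate $F$ on
$$
\Omega=\{|a|\le2,\ |b|\le2,\ |u|\le\tfrac14\}.
$$
All bounds in this section are uniform in $c$ and $\kappa$.

For $x\in[1,2]$, consider the map
$$
Y_x(z)=\big(\Phi(z,x),\ \partial_x\Phi(z,x),\ \tfrac12\partial_x^2\Phi(z,x)\big).
$$
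The absolute value of its Jacobian is $\frac12|\phi_{xa}\phi_{xxx}-\phi_{xx}\phi_{xxa}|$, evaluated at $(a,x+u)$. For $\kappa=0$ this equals
$$
\tfrac12e^{2a}c^2(c-1)(x+u)^{2c-4}.
$$
Thus, if $\kappa_0$ is small, the Jacobian is bounded away from zero for $|a|\le3$, $|u|\le\frac12$. By the inverse function theorem there is $r_0=r_0(c_0)\in(0,\frac18)$ such that $Y_x$ is a diffeomorphism on each ball of radius $2r_0$ centred in $\Omega$, with uniform bounds on the derivatives of each order of $Y_x$ and its inverse.

Fix such a ball. Let $\chi$ be a smooth cutoff supported in it, equal to $1$ on the concentric ball of radius $r_0$. On the support of $\chi$, Taylor's formula in the coordinates $y=(y_0,y_1,y_2)=Y_x(z)$ reads
\begin{equation}\label{taylor}
\Phi(z,x+t)=y_0+ty_1+t^2y_2+t^3R_{x,t}(y)\qquad(x,\,x+t\in[1,2]),
\end{equation}
where the derivatives of each order of $R_{x,t}$ are uniformly bounded.

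\begin{lemma}\label{short}
If $U$ has sufficiently small length $\rho$, then
$$
\|\chi F_U\|_6^6\ll(1+M\rho)^5\Big(1+\frac M\lambda\Big)\log M.
$$
\end{lemma}

\begin{proof}
By \eqref{h}, $h$ has a primitive $H$ with $\|H\|_\infty\ll1/\lambda$. Let $x,x+t\in U$ with $t>0$, and let $\Psi(y)$ be the right side of \eqref{taylor}. Then
$$
\int\chi(z)^2\,h(\Phi(z,x+t))\,\overline{h(\Phi(z,x))}\,dz=\int\chi_1(y)\,h(\Psi(y))\,\overline{h(y_0)}\,dy,
$$
where $\chi_1$ has bounded support and bounded derivatives. We have
$$
h(\Psi)=\frac{\partial_{y_1}(H(\Psi))}{\partial_{y_1}\Psi},\qquad\partial_{y_1}\Psi=t+O(t^3),\qquad\partial_{y_1}^2\Psi=O(t^3).
$$
Integration by parts in $y_1$ therefore bounds the integral by $O(1/(\lambda t))$. Expanding $|F_U|^2$ and summing over $t=k/M$, $1\le k\le M$, we obtain
$$
\|\chi F_U\|_2^2\ll(1+M\rho)\Big(1+\frac M\lambda\log M\Big).
$$
Combine this with $|F_U|\ll1+M\rho$.
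\end{proof}

The next estimate requires decoupling for a nonlinear phase. General results of this type are due to Beltran, Hickman and Sogge \cite{BHS}. We derive the case we need from Lemma \ref{dec}, by an iteration of the kind used by Pramanik and Seeger \cite{PS}.

\begin{lemma}\label{sixth}
For every $\delta>0$,
$$
\int_\Omega|F|^6\ll_\delta\lambda^{3/2+\delta}\Big(1+\frac M{\lambda^{1/2}}\Big)^5\Big(1+\frac M\lambda\Big).
$$
\end{lemma}

\begin{proof}
Since $\Omega$ is covered by $O(1)$ balls of radius $r_0$, it suffices to bound $\|\chi F\|_6^6$, and we may do so with $C\delta$ in place of $\delta$. We may assume that $\delta$ is small and, as $M\le\lambda^2$, that $\lambda$ is large. Put $K=\lceil\lambda^\delta\rceil$. For $\rho$ a negative power of $K$, partition $[1,2)$ into half-open intervals of length $\rho$, and set
$$
S(\rho)=\Big(\sum_{|U|=\rho}\|\chi F_U\|_6^2\Big)^{1/2}.
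$$
We claim that
\begin{equation}\label{step}
S(\rho)\ll_\delta K^\delta S(\rho/K)+1\qquad\text{if }\ \rho\le K^{-3}\ \text{ and }\ \lambda\rho^2\ge K^3.
\end{equation}

Fix $U=[x,x+\rho)$ and pass to the coordinates $y=Y_x(z)$. This changes $L^6$ norms by bounded factors. If $n/M=x+\rho s$ with $0\le s<1$, then by \eqref{taylor}
\begin{equation}\label{term}
\chi(z)\,h(\Phi(z,n/M))=\int\widehat h(\theta)\,e\big(\theta(y_0+\rho sy_1+\rho^2s^2y_2)\big)A_{\theta,s}(y)\,d\theta,
\end{equation}
where
$$
A_{\theta,s}(y)=\chi(Y_x^{-1}(y))\,e\big(\theta\rho^3s^3R_{x,\rho s}(y)\big).
$$
The function $A_{\theta,s}$ has bounded support, and its derivatives of order $k$ are $O_k((1+\lambda\rho^3)^k)$. Cut off its Fourier transform smoothly at radius
$$
D=K(1+\lambda\rho^3).
$$
This changes $A_{\theta,s}$ by $O_k(K^{-k})$ in $L^6$, for every $k$. There are $O(\lambda^2)$ values of $n$, and $\|\widehat h\|_1\ll\lambda$. Take $k$ large in terms of $\delta$, and let $U_0,\dots,U_{K-1}$ be the subintervals of $U$ of length $\rho/K$. Summing \eqref{term} with the weights $w(n/M)$, we obtain functions $G_j(y)$ with
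$$
\|\chi F_{U_j}-G_j\|_6\ll\lambda^{-10}
$$
whose Fourier transforms are supported within distance $O(D)$ of
$$
\{\theta(1,\rho s,\rho^2s^2):\ \lambda\le|\theta|\le4\lambda,\ j/K\le s\le(j+1)/K\}.
$$
The conditions in \eqref{step} give
$$
\frac D{\lambda\rho^2}=\frac K{\lambda\rho^2}+K\rho\le2K^{-2}.
$$
So the linear map $\xi\mapsto\lambda^{-1}(\xi_0,\xi_1/\rho,\xi_2/\rho^2)$ carries these supports into the sets in Lemma \ref{dec}. The inequality of that lemma is invariant under linear changes of variables, whence
$$
\|\chi F_U\|_6\ll_\delta K^\delta\Big(\sum_j\|\chi F_{U_j}\|_6^2\Big)^{1/2}+\lambda^{-5}.
$$
Squaring and summing over $U$ proves \eqref{step}.

Start from the triangle inequality $\|\chi F\|_6\le K^3S(K^{-3})$, and apply \eqref{step} as long as it is permitted. After $O(1/\delta)$ steps we reach a scale $\rho_*$ with $\lambda^{-1/2}\le\rho_*\le K^{3/2}\lambda^{-1/2}$. The factors $K^\delta$ have product at most $\lambda^\delta$. Thus
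$$
\|\chi F\|_6^6\ll_\delta\lambda^{C\delta}\big(S(\rho_*)^6+1\big)\ll\lambda^{C\delta}\Big(\lambda^{3/2}\max_{|U|=\rho_*}\|\chi F_U\|_6^6+1\Big),
$$
and Lemma \ref{short} completes the proof.
\end{proof}

\section{Proof of the proposition}

After translating $g$, we may take $J=[0,1]$. Only the values of $g$ on a fixed bounded interval then enter $\Delta_g$. Multiplying by a fixed cutoff, we may assume that $g$ has bounded support and Lipschitz constant $O(L)$. In particular $\|\widehat g\|_\infty\ll1$.

Let $\psi$ be a Schwartz function with $\widehat\psi=1$ on $[-1,1]$ and $\operatorname{supp}\widehat\psi\subset[-2,2]$. Put
$$
g_{\le\lambda}=g*\big(\lambda\psi(\lambda\,\cdot)\big),\qquad g_\lambda=g_{\le2\lambda}-g_{\le\lambda}.
$$
Let $\lambda_0$ be the least power of $2$ with $\lambda_0\ge M^{1-\ve}$, and $\lambda_1$ the least with $\lambda_1>LM^{2\ve}$. Then
\begin{equation}\label{LP}
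g=g_{\le\lambda_0}+\sum_{\lambda_0\le\lambda<\lambda_1}g_\lambda+(g-g_{\le\lambda_1}).
\end{equation}

For the first term, the function $G(x)=w(x)g_{\le\lambda_0}(b-\phi(a,x))$ satisfies $G^{(k)}\ll_k\lambda_0^k$. By Poisson summation, with $k$ large in terms of $\ve$,
$$
\Delta_{g_{\le\lambda_0}}(a,b)=M\sum_{m\ne0}\widehat G(mM)\ll M(\lambda_0/M)^k\ll1.
$$
The last term of \eqref{LP} is uniformly $O(L/\lambda_1)$, so it contributes $O(M^{1-2\ve})$ to $\Delta_g$.

Each $g_\lambda$ satisfies \eqref{h}. Let $F_\lambda$ be the function \eqref{F} with $h=g_\lambda$. Since $g_\lambda$ has a primitive of size $O(1/\lambda)$, one integration by parts gives
$$
M\int w(x)\,g_\lambda(b-\phi(a,x))\,dx\ll M/\lambda\le M^\ve.
$$
Hence $\Delta_{g_\lambda}(a,b)=F_\lambda(a,b,0)+O(M^\ve)$. There are $O(\log M)$ values of $\lambda$. It follows that $|\Delta_g(a,b)|>M^{1-\ve}$ implies
\begin{equation}\label{large}
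|F_\lambda(a,b,0)|>2M^{1-2\ve}
\end{equation}
for at least one of them.

Fix $\lambda$. Let $(a_i,b_i)$, $1\le i\le R$, be a maximal set of solutions of \eqref{large} in $[-1,1]\times[0,1]$ that are $1/\lambda$-separated in the sup norm. All solutions are covered by $4R$ squares of side $1/\lambda$, so it remains to bound $R$.

Here we use the shift. For an integer $0\le j\le M^{1-3\ve}$, replacing $n$ by $n-j$ gives
\begin{equation}\label{shift}
\begin{aligned}
F_\lambda\Big(a,b,\frac jM\Big)&=\sum_nw\Big(\frac{n-j}M\Big)g_\lambda\Big(b-\phi\Big(a,\frac nM\Big)\Big)\\
&=F_\lambda(a,b,0)+O(M^{1-3\ve}).
\end{aligned}
\end{equation}
Also $|\nabla F_\lambda|\ll\lambda M$ on $\Omega$. Therefore $|F_\lambda|>M^{1-2\ve}$ on the cube of side $M^{-3\ve}/\lambda$ centred at $(a_i,b_i,j/M)$, for all these $i$ and $j$. The cubes lie in $\Omega$. They are disjoint, because their side is less than both $1/\lambda$ and $1/M$. Consequently
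\begin{equation}\label{lower}
\int_\Omega|F_\lambda|^6\ge R\cdot M^{1-3\ve}\cdot\frac{M^{-9\ve}}{\lambda^3}\cdot M^{6-12\ve}=R\,\lambda^{-3}M^{7-24\ve}.
\end{equation}
On the other hand $M^{1-\ve}\le\lambda\le M^{2+5\ve}$, so Lemma \ref{sixth} with $\delta=\ve$ gives
\begin{equation}\label{upper}
\int_\Omega|F_\lambda|^6\ll M^{C\ve}\lambda^{3/2}\Big(\frac M{\lambda^{1/2}}\Big)^5=\lambda^{-1}M^{5+C\ve}.
\end{equation}
Comparing \eqref{lower} and \eqref{upper}, we find $R\ll\lambda^2M^{-2+C\ve}$, which is \eqref{count}.

\section{Further comments: Ternary forms and the limits of the method}

Part (iii) of the Theorem applies to one-parameter families of positive definite forms
$$
Q(x,y,z)=x^2+\beta y^2+\alpha z^2.
$$
Fix any $\beta>0$. \emph{For almost every $\alpha>0$ and all $\delta,\sigma>0$,}
\begin{equation}\label{ternary}
\operatorname{mes}\{\xi\in[0,X]:\ \operatorname{dist}(\xi,Q(\Z^3))\ge\delta\}\ll X^\sigma.
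\end{equation}

To see this, take an integer $k>2/\delta$ and let $\A$ be the set of positive integers $\lfloor k(x^2+\beta y^2)\rfloor$. By the divisor bound, as in \cite[\S2]{B}, the inequality
$$
|(x_1^2-x_2^2)+\beta(y_1^2-y_2^2)|<1
$$
has at most $X^{1+o(1)}$ solutions in integers of size $O(X^{1/2})$. Cauchy's inequality then gives $|\A\cap[1,X]|=X^{1-o(1)}$. Apply (iii) with the coefficient $k\alpha$. For all but $O(X^\sigma)$ integers $N\le kX$, the form $Q$ takes a value in $[N/k,(N+2)/k)$. This value is within $\delta$ of every $\xi\in[N/k,(N+1)/k)$, and \eqref{ternary} follows.

Next, for general $\A$, the dimension bound in (ii) cannot be lowered below $1-1/c$. Let $N$ run through a sufficiently rapidly increasing sequence. For each such $N$, choose $\lfloor N^{1-1/c}/\log N\rfloor$ equally spaced points $\alpha_j$ spanning $[1,2]$, and delete the integers in $[N/2,N]$ that lie within $2$ of some number $N-\alpha_jn^c$. This deletes $O(N/\log N)$ integers. The remaining set $\A$ has density one, and $I(N)\sim(N/\alpha)^{1/c}$.

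If $\alpha\in[1,2]$ and $|\alpha-\alpha_j|\le1/N$, then no $n$ with $\alpha n^c\le N/2$ is counted by $r(N)$. So \eqref{asym} fails for every $\alpha$ which is this close to some $\alpha_j$ at every stage. These $\alpha$ form a set of dimension $1-1/c$, by the standard calculation for such Cantor sets \cite[Chapter 4]{F}. Any treatment of all parameters must therefore use more about the primes than their density.

Finally, the count \eqref{count} is essentially attained when $c=2$ and $\kappa=0$. For $g(y)=\cos(2\pi M^2y)$ we have
$$
\Delta_g(0,b)=\cos(2\pi M^2b)\sum_nw(n/M)+O(1),
$$
which is large on about $M^2$ squares of side $M^{-2}$. In this example the squares all lie over a single value of $a$. Our count does not distinguish this from the case where they are spread over all $a$. We leave open whether, for almost every $\alpha$, every large integer is of the form $p+\lfloor\alpha n^2\rfloor$.

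\end{document}
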